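\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{\z@}%
 {-3.5ex \@plus -1ex \@minus -.2ex}{2.3ex \@plus.2ex}%
 {\normalfont\large\bfseries}}
\makeatother
\theoremheaderfont{\normalfont\bfseries}
\theoremstyle{change}
\theorembodyfont{\normalfont\itshape}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{thm}[lemma]{Theorem.}
\newtheorem{cor}[lemma]{Corollary.}
\theorembodyfont{\normalfont}
\newtheorem{example}[lemma]{Example.}
\newtheorem{remark}[lemma]{Remark.}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}{\bfseries #1}}{\end{numbered}}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\par\noindent{\em Proof. }}{\qed\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\overline{M}}
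\newcommand{\mpsi}{\overline{\psi}{}}
\newcommand{\mtau}{\overline{\tau}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\virt}{^{\mathrm{virt}}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\begin{center}
{\LARGE Tangency quantum cohomology\\[4pt] at all levels and in all genera\par}
\vskip 1.5em
{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Kock's tangency quantum product on the cohomology $H$ of a smooth projective
variety $X$ involves the first powers of the modified psi classes, in genus
zero. We construct a cohomological field theory with flat unit and constant
metric which involves all their powers, in all genera. It has a version of
infinite rank in which every descendant variable is a flat coordinate. The
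state space must in general be larger than $H$, and for uniruled $X$ we find
its least possible dimension. If the $k$th power is coupled to a parameter
$y_k\in H$, this dimension is $\dim H+2\dim J$, where $J$ is the ideal
generated by $y_2,y_3,\dots$. Kock's structure is the genus zero part of the
case $J=0$.
\end{abstract}

\section*{Introduction}

Write $H$ for the cohomology of a smooth complex projective variety $X$. On a
stack of stable maps to $X$, the modified psi class $\mpsi_i$ is the cotangent
class at the $i$th mark, taken after the other marks have been forgotten.
Integrals of such classes and of evaluation classes are called enumerative
descendants (cf.~Graber-Kock-Pandharipande~\cite{GKP}). In genus zero they are
collected in the series
$$
\Gamma(y_0,y_1,y_2,\dots)=\sum_{\beta>0}q^\beta
\big\langle\exp\big(\mtau_0(y_0)+\mtau_1(y_1)+\mtau_2(y_2)+\cdots\big)
\big\rangle_\beta,\qquad y_k\in H.
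$$
Kock~\cite{Kock} proved that if $y_2=y_3=\cdots=0$, then $\Gamma$, completed by
a cubic term, is the potential of a formal Frobenius manifold on $H$. The flat
coordinate is $y_0$, and the metric $\int_X\exp(-2y_1)\,ab$ depends on the
parameter $y_1$. For homogeneous $X$ this tangency quantum cohomology contains
the characteristic numbers of rational curves; the case of $\P^2$ is due to
Ernstr\"om-Kennedy~\cite{EK}. Higher powers of $\mpsi$ occur in conditions such
as cusps and triple contacts~\cite{Kock2}. For these there is a splitting lemma
and a topological recursion in~\cite{GKP}, but the correction terms put psi
classes on the gluing marks, and the deformed metric does not account for them.

The structures known to handle descendants of every level are of a weaker kind.
The quantum product on the big phase space has no identity (Liu~\cite{Liu}).
Twisting by kappa classes gives a cohomological field theory (CohFT) on $H$
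(Kabanov-Kimura~\cite{KK}), but these classes change when a mark is forgotten,
so the flat unit is lost. The extended modular operad of
Losev-Manin~\cite{LM}, realised on weighted stable maps by
Bayer-Manin~\cite{BM}, has two sorts of marks, and only one sort can be glued.

\bigskip

Here we extend Kock's theorem to all levels and all genera, and determine
exactly how much the state space must grow. Let $z$ be a variable standing for
$\mpsi$, and let $B$ be an algebra of insertions with
$H\subset B\subset H[z]$. For every $X$ and every value of the parameters
$y_k$, the enumerative descendant classes with insertions in $B$ are part of a
CohFT with flat unit and constant metric on
$$
V=B\oplus H\theta\oplus B^\vee,
$$
where $H\theta$ is a copy of $H$ (Theorem~\ref{cohft}). For $B=H$ the rank is
$3\dim H$, however many levels are present. For $B=H[z]$ the rank is infinite,
and the one instance of the loop axiom which computes the rank has to be
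omitted. We then get a formal Frobenius manifold on which \emph{all} the $y_k$
are flat coordinates, and whose potential restricts to $\Gamma$
(Theorem~\ref{wdvv}). Its WDVV equations include those of~\cite{Kock}. Unlike
the latter, they determine all the descendants from the primary invariants,
given the divisor and dilaton equations (Theorem~\ref{reconstruct}).

One would like to do without the auxiliary summands. The last two sections show
how far this is possible. Take $B=H$, and let $J\subset H$ be the ideal
generated by $y_2,y_3,\dots$. The theory reduces to one of rank
$$
\dim H+2\dim J
$$
(Theorem~\ref{reduce}), which for $J=0$ is Kock's in genus zero. If $X$ is
uniruled, for instance homogeneous under a linear group and not a point, then
\emph{no theory of smaller rank contains the same classes}. This holds even in
genus zero, without a unit, and with arbitrary metric and degree zero terms
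(Theorem~\ref{minimal}). Both results are proved for every finite-dimensional
$B$.

Several ingredients are borrowed. The division of marks into heavy and light
comes from Losev-Manin~\cite{LM} and Hassett~\cite{Hassett}; for the comparison
of the resulting descendants with the usual ones, see Alexeev-Guy~\cite{AG} and
Blankers-Cavalieri~\cite{BC}. When all marks are heavy, our classes are those
of~\cite{KK}. At level one the construction has the form of a twisted theory in
the sense of Coates-Givental~\cite{CG}, so the passage to higher genus at that
level alone should not be regarded as new. The lower bound adapts the Hankel
matrix argument of linear systems theory, and uses the non-vanishing theorem of
Koll\'ar~\cite{Kollar} and Ruan~\cite{Ruan}.

\section{Light and heavy marks}

\begin{para}{Set-up.}
Let $X$ be a smooth connected projective variety over $\C$, with an ample class
$h$. Put $H=H^*(X,\C)$ and $N=\dim H$, and let $H^+$ be the part of positive
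degree. Fix a homogeneous basis $T_0=1,\dots,T_r$, and write
$\sum g^{ef}\,T_e\otimes T_f$ for the class of the diagonal. Vector spaces are
$\Z/2$-graded and the rule of signs is understood. Rank and $\dim$ refer to the
total dimension, and $\sdim$ to the superdimension.

Curve classes are taken modulo torsion. The Novikov ring $\Lambda$ consists of
the formal sums $\sum c_\beta q^\beta$ over effective classes, with
$c_\beta\in\C$. It is a domain. Its field of fractions $K$ carries the valuation
which gives $q^\beta$ the value $\int_\beta h$.

The stack $\M_{g,S}(X,\beta)$ has evaluation morphisms $\nu_i$ for $i\in S$,
and a stabilisation morphism $\st$ to $\M_{g,S}$ when $2g-2+|S|>0$. We use the
standard properties of its virtual class (Behrend~\cite{Behrend}): it is
compatible with forgetting marks, it satisfies the splitting and genus reduction
axioms, and on $\M_{0,S}(X,0)=\M_{0,S}\times X$ it is the fundamental class. If
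$a=\sum a_kz^k\in H[[z]]$ and $\psi_i$ is any kind of psi class at the mark $i$,
we write
$$
a(\psi_i):=\sum_k\nu_i^*(a_k)\,\psi_i^k .
$$
The constant term of $a$ is denoted $a(0)$.
\end{para}

\begin{para}{Modified psi classes relative to a set of marks.}
Let $P\subset S$. The marks in $P$ are called \emph{heavy} and the others
\emph{light}. The triple $(g,\beta,P)$ is \emph{admissible} if
$(g,\beta)\neq(0,0)$ or $|P|\geq2$, and \emph{weightless} if it is
$(0,0,\emptyset)$. Suppose it is admissible. For a light mark $i$ the stack
$\M_{g,P\cup\{i\}}(X,\beta)$ exists, and we let $\mpsi_i^P$ be the pull-back of
its class $\psi_i$ to $\M_{g,S}(X,\beta)$. For $P=\emptyset$ this is the modified
psi class $\mpsi_i$ of~\cite{GKP}.
\end{para}

\begin{para}{Kappa classes (cf.~\cite{AC}, \cite{KK}).}
Let
$$
\y=y_0+y_1z+y_2z^2+\cdots=y_0+zu,\qquad u=y_1+y_2z+\cdots,
$$
be an even element of $H[[z]]$. Its coordinates may be complex numbers or formal
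variables. For $(g,\beta,P)$ admissible, let $\pi_0$ be the universal curve over
$\M_{g,S}(X,\beta)$, regard its extra mark $0$ as light, and put
$$
\kappa^P:=\pi_{0*}\,\y(\mpsi_0^P).
$$
The cohomology of the stack is finite-dimensional, so $\exp\kappa^P$ makes sense
also for complex $\y$. If $(g,\beta)=(0,0)$ and $|P|=2$, then $\mpsi_i^P=0$ and
$\kappa^P=0$.
\end{para}

\begin{lemma}\label{key}\textsc{Key formulae.}
Let $(g,\beta,P)$ be admissible.

{\rm(i)} The classes $\mpsi_i^P$ and $\kappa^P$ are compatible with pull-back
along morphisms that forget light marks.

{\rm(ii)} Consider a gluing morphism for a non-separating node, or for a
separating node with neither side weightless. Declare both gluing marks heavy.
Then $\mpsi_i^P$ restricts to the corresponding class on the piece containing
$i$, and $\kappa^P$ to the sum of the kappa classes of the pieces.

{\rm(iii)} Consider a separating node with one weightless side, and declare the
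gluing mark $\bullet$ of the other side light. For $i$ on the weightless side,
$a(\mpsi_i^P)$ restricts to $a(\mpsi_\bullet^P)$. The remaining classes
$\mpsi_j^P$, and $\kappa^P$, restrict to the classes of the same name on the
other side.

{\rm(iv)} If $i\neq j$ are light marks, then
$$
\kappa^{P\cup\{i\}}=\kappa^P+u(\mpsi_i^P),\qquad
\mpsi_j^{P\cup\{i\}}=\mpsi_j^P+\delta_{ij},
$$
where $\delta_{ij}$ is a class with
$\delta_{ij}\,\nu_i^*(b)=\delta_{ij}\,\nu_j^*(b)$ for all $b\in H$. The first
formula holds also when $i$ is the only light mark.
\end{lemma}

\begin{proof}
We first treat the psi classes. Statement (i) holds by definition. For (ii),
forget all light marks except $i$. The piece containing $i$ remains stable. The
other piece, if there is one, remains stable too, unless it has genus and degree
zero and contains a single mark of $P$. In that case it is contracted, and this
mark takes the place of the gluing mark. In all cases the cotangent line at $i$
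is the one asserted. In (iii), forgetting the same marks contracts the weightless
side. If $i$ lay on it, then $i$ takes the place of $\bullet$; otherwise
$\bullet$ is forgotten.

Push-forward along a family of nodal curves commutes with base change. It can be
computed after pulling back to a family obtained by inserting rational components
or by separating a node (cf.~\cite[\S1]{KK}). So the statements about $\kappa^P$
in (i)--(iii) follow from those about $\mpsi_0^P$. In (iii) the weightless side
contributes nothing, because on it $\y(\mpsi_0^P)$ is pulled back from the base.

For (iv), let $D_{ij}$ be the divisor on $\M_{g,P\cup\{i,j\}}(X,\beta)$ where $i$
and $j$ lie alone on a contracted rational tail, and let $\delta_{ij}$ be its
pull-back. On that stack $\psi_j=\mpsi_j^P+D_{ij}$, and $\nu_i=\nu_j$ along
$D_{ij}$. This gives the second formula. Since $\psi_jD_{ij}=0$, we have
$$
\psi_j^k=(\mpsi_j^P)^k+D_{ij}\,(\mpsi_j^P)^{k-1}\qquad(k\geq1).
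$$
Take for $j$ the extra mark $0$, multiply by $\nu_0^*(y_k)$ and push forward. The
divisor $D_{i0}$ is a section of $\pi_0$ along which $\mpsi_0^P=\mpsi_i^P$, and
the first formula follows.
\end{proof}

\begin{para}{Enumerative descendant classes.}\label{classes}
By (i) and the projection formula, inserting $\y$ at $m$ new light marks and then
forgetting them is the same as multiplying by $(\kappa^P)^m$. For
$(g,\beta)\neq(0,0)$, $2g-2+n>0$ and $a_1,\dots,a_n\in H[z]$, put
$$
E_{g,n,\beta}(a_1,\dots,a_n):=
\st_*\Big(\prod_i a_i(\mpsi_i)\,\exp\kappa^\emptyset\cap
[\M_{g,n}(X,\beta)]\virt\Big)\in H^*(\M_{g,n}).
$$
The integral of this class is the derivative, in the directions $a_1,\dots,a_n$,
of the generating function $\langle\exp\sum_k\mtau_k(y_k)\rangle_{g,\beta}$ for
the enumerative descendants. In genus zero, the \emph{full tangency potential} is
$$
\Gamma(\y)=\sum_{\beta>0}q^\beta\int_{[\M_{0,0}(X,\beta)]\virt}
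\exp\kappa^\emptyset .
$$
\end{para}

\section{A cohomological field theory}

\begin{para}{The axioms (cf.~Kontsevich-Manin~\cite{KM}).}
Let $V$ carry an even non-degenerate supersymmetric pairing $\eta$, with inverse
tensor $\eta^{-1}$. A CohFT with flat unit $1\in V$ consists of even
$S_n$-equivariant maps $\Omega_{g,n}:V^{\otimes n}\to H^*(\M_{g,n})$, with
coefficients in the ground ring, such that
\begin{align}
\Omega_{g,n+1}(\mathbf v,1)&=\pi^*\Omega_{g,n}(\mathbf v),\qquad
\Omega_{0,3}(v,v',1)=\eta(v,v'),\tag{U}\\
\rho^*\Omega_{g,n}(\mathbf v',\mathbf v'')&=
(\Omega_{g',n'+1}\otimes\Omega_{g'',n''+1})(\mathbf v',\eta^{-1},\mathbf v''),
\tag{T}\\
\rho^*\Omega_{g,n}(\mathbf v)&=\Omega_{g-1,n+2}(\mathbf v,\eta^{-1}).\tag{L}
\end{align}
Here $\pi$ forgets the last mark, and $\rho$ is the gluing morphism for a
separating node in (T), and for a non-separating node in (L). Our ground ring is
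$\Lambda$, or $\Lambda[[\y]]$ if $\y$ is formal.
\end{para}

\begin{para}{The state space.}
Let $B$ be a $\Z/2$-graded subalgebra of $H[z]$ containing $H$. We assume that
either $\dim B<\infty$ or $B=H[z]$. Let $B^\vee$ be the space of linear forms on
$B$ that vanish on $B\cap z^kH[z]$ for some $k$. Put
$$
V:=B\oplus H\theta\oplus B^\vee .
$$
Elements $a$, $b\theta$, $p$ of the three summands are called \emph{light},
\emph{heavy} and \emph{dual}. Fix an even $\mu\in B^\vee$; it will be zero except
in Section~\ref{sec:reduce}. The metric is given by
$$
\eta(a,a')=\mu(aa'),\qquad\eta(b\theta,b'\theta)=\int_Xbb',\qquad
\eta(p,a)=p(a),
$$
the other pairs of summands being orthogonal. Its inverse is
\begin{equation}\label{inverse}
\eta^{-1}=\Delta_\theta+\Delta_B-\tilde\mu .
\end{equation}
Here $\Delta_\theta=\sum g^{ef}\,T_e\theta\otimes T_f\theta$; the tensor
$\Delta_B$ is the identity tensor of $B$ plus its transpose, so each of its terms
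has one light and one dual factor; and $\tilde\mu\in B^\vee\otimes B^\vee$ is the
form $\mu(aa')$.

Give $z$ degree $2$, and let $\ord a$ be the lowest degree occurring in $a\in B$.
The coefficient of $1$ is an algebra homomorphism $\eps:B\to\C$. It is an element
of $B^\vee\subset V$, and we extend it to $V$ by $\eps(v):=\eta(\eps,v)$. If
$\eps(a)=0$, then multiplication by $a$ raises $\ord$, and so is nilpotent when
$\dim B<\infty$.
\end{para}

\begin{para}{The classes.}\label{definition}
Let each of $v_1,\dots,v_n$ be light, heavy or dual. Write $a_i$ for the light
inputs and $b_j\theta$ for the heavy ones, and let $P$ be the set of marks with
heavy input. Define $\Omega_{g,n,\beta}(v_1,\dots,v_n)$ by the following rules.

\smallskip
(a) If $(g,\beta,P)$ is admissible and no input is dual, it is
$$
\st_*\Big(\prod_{i\notin P}a_i(\mpsi_i^P)\prod_{j\in P}\nu_j^*(b_j)\,
\exp\kappa^P\cap[\M_{g,n}(X,\beta)]\virt\Big).
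$$

(b) If $(g,\beta,P)$ is weightless, it is the constant $\mu(\prod a_i)$ when no
input is dual, and the constant $p(\prod a_i)$ when there is exactly one dual
input $p$.

(c) In all other cases it is zero.

\smallskip\noindent
Note that \emph{a dual input gives zero unless $(g,\beta)=(0,0)$ and all the
other inputs are light}. Finally, for a constant $c\in\C$, set
$$
\Omega_{g,n}(v_1,\dots,v_n):=\sum_\beta q^\beta\,
\Omega_{g,n,\beta}(v_1,\dots,v_n)+\delta_{g,1}\,c\prod_i\eps(v_i).
$$
The last term has cohomological degree zero and does not affect the integrals
over $\M_{1,n}$. On light inputs we have
\begin{equation}\label{light}
\Omega_{g,n}(\mathbf a)=\sum_{\beta:\,(g,\beta)\neq(0,0)}q^\beta
E_{g,n,\beta}(\mathbf a)+\delta_{g,0}\,\mu(\textstyle\prod a_i)
+\delta_{g,1}\,c\,\eps(\prod a_i).
\end{equation}
\end{para}

\begin{lemma}\label{split}\textsc{Splitting lemma.}
The classes $\Omega_{g,n}$ satisfy {\rm(U)}, with unit $1\in B$, and {\rm(T)}. If
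$\dim B<\infty$, then
\begin{equation}\label{defect}
\Omega_{g-1,n+2}(\mathbf v,\eta^{-1})-\rho^*\Omega_{g,n}(\mathbf v)
=\delta_{g,1}\,(2\sdim B-c)\prod_i\eps(v_i).
\end{equation}
If $B=H[z]$, then {\rm(L)} holds unless $g=1$ and $\prod\eps(v_i)\neq0$. With that
exception, all the contractions are finite sums in the monomial basis.
\end{lemma}

\begin{proof}
Suppose first that $c=0$. The first part of (U) follows from \ref{key}(i). In the
second part, the integrand for $\beta\neq0$ is pulled back from
$\M_{0,2}(X,\beta)$ and contributes zero. The term $\beta=0$ is $\eta(v,v')$ by
inspection.

For (T), fix $\beta$. Both sides are sums over $\beta=\beta'+\beta''$: on the
left this is the splitting axiom in case (a), and is trivial otherwise. We
compare them term by term. Whether a side of the node is weightless is decided
without regard to its gluing mark.

\emph{Neither side is weightless.} Then $(g,\beta,P)$ is admissible. If some
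input is dual, both terms vanish. Otherwise only $\Delta_\theta$ contributes on
the right, since all other terms of (\ref{inverse}) have a dual factor. Both
sides become admissible when the gluing marks are declared heavy, and the
equality is \ref{key}(ii).

\emph{Only the first side is weightless.} Here $\Delta_\theta$ contributes zero,
as it gives the first side exactly one heavy mark. A dual factor on the second
side also gives zero. There remains the half of $\Delta_B$ whose dual factor is
on the first side. If some input is dual, both terms vanish. Otherwise, by (b),
the right hand term is
$$
1\otimes\Omega_{g,n''+1,\beta}(a',\mathbf v''),
$$
where $a'\in B$ is the product of the inputs on the first side. If $(g,\beta,P)$
is admissible, this equals the left hand term by \ref{key}(iii). If not, both are
zero by (c).

\emph{Both sides are weightless.} Again $\Delta_\theta$ contributes zero. Let
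$a'$ and $a''$ be the products of the light inputs on the two sides. With no dual
input, the two halves of $\Delta_B$ and the tensor $-\tilde\mu$ give
$\mu(a'a'')+\mu(a'a'')-\mu(a'a'')$. With one dual input $p$, one half of
$\Delta_B$ gives $p(a'a'')$ and the other terms vanish. With more dual inputs
everything vanishes. Each answer agrees with the left hand term. This proves (T).
The sums are finite because only finitely many elements of the dual monomial
basis are non-zero on $a'$ or $a''$.

In (L), the contraction with $\Delta_\theta$ equals $\rho^*\Omega_{g,n}$, by the
genus reduction axiom and \ref{key}(ii). The tensor $\tilde\mu$ contributes zero.
So does $\Delta_B$, unless $g=1$, $\beta=0$ and all inputs are light; then it
gives twice the supertrace of multiplication by $a=\prod a_i$ on $B$. In a basis
adapted to $\ord$, all diagonal entries of this operator are $\eps(a)$. This
proves the assertions on (L) for $c=0$.

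For general $c$, observe that contracting the linear form $\eps$ with $\eta^{-1}$
gives the dual vector $\eps$, and that
$$
\Omega_{g,n+1}(\eps,\mathbf v)=\delta_{g,0}\prod_i\eps(v_i),\qquad
\eta(\eps,\eps)=0 .
$$
By the first identity, both sides of (T) change by
$\delta_{g,1}\,c\prod\eps(v_i)$. The left side of (L) changes by the same amount,
and by the second identity its right side does not change. Since $\eps(1)=1$,
axiom (U) is preserved.
\end{proof}

Taking $c=2\sdim B$ in the finite-dimensional case, we obtain the following.

\begin{thm}\label{cohft}
Let $X$ and $\y$ be arbitrary. If $\dim B<\infty$, then $(V,\eta,\Omega)$ is a
CohFT with flat unit, in all genera, of rank $N+2\dim B$. On $B$ it restricts to
the enumerative descendant classes, as in {\rm(\ref{light})}. For $B=H[z]$ and
$c=0$ the same holds, with the sole exception of axiom {\rm(L)} for
$\Omega_{1,n}(1,\dots,1)$. \qed
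\end{thm}

The exception is common to all theories of infinite rank, since by (U) the right
hand side of that instance of (L) is $\sdim V$.

\section{WDVV equations and the full tangency quantum product}

\begin{para}{The potential.}
In this section $B=H[z]$ and $\mu=0$. We take the theory with parameter zero, and
let $\y$ reappear as a coordinate by writing the generic even element of $V$ as
$v=\y+s\theta+p$. By \ref{classes} and \ref{definition}, the genus zero potential
$\sum_n\frac1{n!}\int\Omega_{0,n}(v,\dots,v)$ is, up to terms of degree at most
two,
$$
\Phi=\tfrac12\,p(\y^2)+G(\y,s),
$$
where
$$
G=\frac12\int_Xy_0s^2+\sum_{\beta>0\text{ or }n\geq3}\frac{q^\beta}{n!}
\int_{[\M_{0,n}(X,\beta)]\virt}\prod_{j=1}^n\nu_j^*(s)\,
\exp\kappa^{\{1,\dots,n\}} .
$$
Write $G=G^0+G^+$, where $G^0$ is the part with $\beta=0$. It vanishes to second
order along $s=0$.

Subscripts, and the symbol $\partial_v$, denote derivatives along constant vector
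fields $v\in V$. In particular $\partial_z$ is the derivative with respect to the
$T_0$-coordinate of $y_1$. For $b\in H$, let $\D_b$ be the derivative along the
vector field $b\exp(u)$ on the space of the $\y$, and abbreviate $\D_{T_e}$ to
$\D_e$. By \ref{key}(iv),
$$
\nu_i^*(b)\exp\kappa^{P\cup\{i\}}=(be^u)(\mpsi_i^P)\exp\kappa^P .
$$
Hence $\partial_{b\theta}G^+=\D_bG^+$, and therefore
\begin{equation}\label{expD}
G^+=\exp(\D_s)\,\Gamma .
\end{equation}
Thus the quantum part of $\Phi$ is determined by $\Gamma$, and the WDVV equations
for $\Phi$ are equations for the enumerative descendants alone.
\end{para}

\begin{para}{The full tangency quantum product}
is defined on $V$-valued power series by $\eta(v*v',v'')=\Phi_{vv'v''}$. For
instance, for $a,a'\in H[z]$,
$$
a*a'=aa'+\sum_{e,f}G_{a,a',T_e\theta}\;g^{ef}\,T_f\theta+G_{a,a',\,\cdot}\;.
$$
The last term is a linear form on $B$. Each of its power series coefficients lies
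in $B^\vee$, for dimension reasons.
\end{para}

\begin{thm}\label{wdvv}
The full tangency quantum product is supercommutative and associative, with unit
$1$. Thus $(V,\eta,\Phi)$ is a formal Frobenius manifold of infinite rank, whose
potential restricts to $\Gamma$ on $H[z]$. In particular, for
$a_1,\dots,a_4\in H[z]$ the expression
\begin{equation}\label{lightwdvv}
\Gamma_{a_1a_2,\,a_3,\,a_4}+\Gamma_{a_1,\,a_2,\,a_3a_4}
+\sum_{e,f}(\D_e\Gamma)_{a_1,a_2}\;g^{ef}\,(\D_f\Gamma)_{a_3,a_4}
\end{equation}
is supersymmetric in $a_1,\dots,a_4$.
\end{thm}

\begin{proof}
As in~\cite{KM}, pull back the equivalence of two boundary points of $\M_{0,4}$ to
$\M_{0,n+4}$, integrate $\Omega_{0,n+4}$ over it using (T), and sum over $n$. This
shows that $\eta(v_1*v_2,v_3*v_4)$ is supersymmetric, which is associativity. The
sums are finite in each coefficient by Lemma~\ref{split}. The unit comes from (U).
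By (\ref{expD}), the expression (\ref{lightwdvv}) is $\eta(a_1*a_2,a_3*a_4)$ at
$s=0$.
\end{proof}

\begin{remark}
Take $a_i\in H$ and set $y_2=y_3=\cdots=0$. Then $\D_e$ becomes the derivative
with respect to $y_0$ in the direction $T_e\exp(y_1)$. The two factors $\exp(y_1)$
turn $g^{ef}$ into the inverse $\gamma^{ef}$ of the deformed metric, and we
recover \cite[Theorem 3.2]{Kock}.
\end{remark}

The topological recursion of~\cite{GKP} determines the enumerative descendants
from the primary invariants. In~\cite{Kock} it has to be imposed in addition to
WDVV. Here a recursion of this kind follows from associativity, because $z$ is one
of the vectors that can be multiplied. (For gravitational descendants there is a
similar deduction using the string equation; see~\cite{Liu}.)

\begin{thm}\label{reconstruct}
The full tangency potential is the only even series
$\Gamma=\sum_{\beta>0}q^\beta\,\Gamma^\beta(\y)$ such that

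{\rm(i)} for $y_1=y_2=\cdots=0$ it is the quantum part of the Gromov-Witten
potential;

{\rm(ii)} $\partial_h\Gamma^\beta=(\int_\beta h)\,\Gamma^\beta$ and
$\partial_z\Gamma=-2\Gamma$;

{\rm(iii)} $\frac12p(\y^2)+G^0+\exp(\D_s)\Gamma$ satisfies the WDVV equations.
\end{thm}

\begin{proof}
The full tangency potential has these properties; (ii) is the pair of divisor and
dilaton equations. Let $\Gamma$ be any series having them, and put
$G=G^0+\exp(\D_s)\Gamma$. Since $\partial_zu=1$, we have
$\partial_z\D_b=\D_b(\partial_z+1)$. So $\partial_z$ acts as $n-2$ on the part of
$\exp(\D_s)\Gamma$ of degree $n$ in $s$. The same is true for $G^0$, by its
definition. For $a\in H[z]$ and $b,b'\in H$, the equation
$\eta(a*z,b\theta*b'\theta)=\eta(a*b\theta,z*b'\theta)$ reads
$$
G_{az,b\theta,b'\theta}
+\sum_{e,f}G_{a,z,T_e\theta}\,g^{ef}G_{T_f\theta,b\theta,b'\theta}
=\sum_{e,f}G_{a,b\theta,T_e\theta}\,g^{ef}G_{T_f\theta,z,b'\theta}.
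$$
At $s=0$ the right hand side vanishes, and $G_{a,z,T_e\theta}=-G_{a,T_e\theta}$.
Therefore
\begin{equation}\label{trr}
\partial_{az}\D_b\D_{b'}\Gamma=\sum_{e,f}(\partial_a\D_e\Gamma)\,g^{ef}
\Big(\int_Xe^{y_1}T_f\,bb'+\D_f\D_b\D_{b'}\Gamma\Big).
\end{equation}

Suppose two solutions differ. Let $R\neq0$ be the difference of their coefficients
of $q^\beta$, with $\int_\beta h$ minimal. Taking $b=b'=h$ in (\ref{trr}), we get
$$
\partial_{az}\D_h\D_hR=\sum_{e,f}(\partial_a\D_eR)\,g^{ef}\int_Xe^{y_1}T_f\,h^2 .
$$
Give the coordinates of $y_k$ weight $k$. The operator $\D_b-\partial_b$ raises
weight: a monomial with $j$ factors in the coefficient of $z^k$ in $e^u$ has
weight $k+j$. Let $R_w\neq0$ be the part of $R$ of lowest weight $w$. By (i),
$w>0$. For $a=T_iz^k$ the right hand side has weight at least $w-k$, while the
part of weight $w-k-1$ on the left is $(\int_\beta h)^2\,\partial_{az}R_w$. So
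$R_w$ does not depend on $y_1,y_2,\dots$, which contradicts $w>0$.
\end{proof}

\section{Reduction of the state space}\label{sec:reduce}

\begin{para}{The ideal $B_0$.}\label{B0}
From now on $B$ is finite-dimensional and $\y$ has complex coordinates. Define an
ideal of $B$ by
$$
B_0:=\{a\in B\mid e^{-u}aa'\in H\text{ for all }a'\in B\},
$$
the products being taken in $H[[z]]$. For $a\in B_0$ put
$\hat a:=e^{-u}a=e^{-y_1}a(0)\in H$. Then
\begin{equation}\label{hat}
\hat a\,a'=\hat a\,a'(0)\qquad\text{for all }a'\in B.
\end{equation}

If $B=H$, then $a\in B_0$ means $a(e^{y_1-u}-1)=0$, or equivalently $a(u-y_1)=0$.
So $B_0$ is the annihilator of the ideal $J=(y_2,y_3,\dots)$. This is also the
orthogonal of $J$ for the Poincar\'e pairing, whence $\dim B/B_0=\dim J$.
\end{para}

\begin{para}{An isotropic subspace.}
In this section we choose
$$
\mu(a):=\int_Xe^{-2y_1}a(0),\qquad c:=2\sdim B/B_0 .
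$$
For $a\in B_0$ put
$$
\zeta(a):=a-\hat a\theta-\mu(a\,\cdot\,)\ \in V,
$$
and let $Z=\zeta(B_0)$. For $a'\in B$ we have $\eta(\zeta(a),a')=0$. For
$a'\in B_0$ we have
$\eta(\zeta(a),\zeta(a'))=\int_X\hat a\,\hat a'-\mu(aa')=0$. Hence $Z$ is
isotropic, of the same dimension as $B_0$, and $B\subset Z^\perp$.
\end{para}

\begin{lemma}\label{zeta}
Let $a\in B_0$, and let $v_1,\dots,v_n\in V$ have light components
$a_1,\dots,a_n$. Then
$$
\Omega_{g,n+1}(\zeta(a),v_1,\dots,v_n)=\delta_{g,0}\sum_{j=1}^n
\pm\,\eta\Big(\zeta\big(a\textstyle\prod_{l\neq j}a_l\big),\,v_j\Big),
$$
with the signs of the permutations. In particular the left hand side vanishes if
all $v_j$ lie in $Z^\perp$.
\end{lemma}

\begin{proof}
The constant in genus one does not contribute. Indeed, either $B_0=B$ and $c=0$,
or $a$ is not invertible and $\eps(a)=0$. Assume each $v_j$ is light, heavy or
dual. Let $P$ be the set of their heavy marks, and let $i$ be the mark carrying
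$\zeta(a)$.

Suppose $(g,\beta,P)$ is admissible. We claim that the term of class $\beta$
vanishes. This is clear if some $v_j$ is dual. Otherwise we must show that the
inputs $a$ and $\hat a\theta$ give the same class. By \ref{key}(iv),
$$
a(\mpsi_i^P)\exp\kappa^P=\nu_i^*(\hat a)\exp\kappa^{P\cup\{i\}} .
$$
For any other light mark $j$, the difference
$a_j(\mpsi_j^{P\cup\{i\}})-a_j(\mpsi_j^P)$ is a sum of multiples of classes
$\delta_{ij}\nu_j^*(b)$, where $b$ is the coefficient in $a_j$ of a positive power
of $z$. By (\ref{hat}), $\hat ab=0$, so $\nu_i^*(\hat a)$ annihilates this
difference. The claim follows.

There remain the terms with $(g,\beta)=(0,0)$ and $|P|\leq1$. If all $v_j$ are
light, the light and dual components of $\zeta(a)$ cancel, and the heavy one gives
zero. If $v_j=b\theta$ and the rest are light, only the heavy component
contributes, and it gives $-\int_X\hat a\,b\prod_{l\neq j}a_l(0)$. If $v_j=p$ and
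the rest are light, only the light component contributes, and it gives
$p(a\prod_{l\neq j}a_l)$. If two or more of the $v_j$ are not light, we get zero.
In each case this is the asserted value.
\end{proof}

\begin{thm}\label{reduce}
For every $X$, the classes $\Omega_{g,n}$ induce a CohFT with flat unit, in all
genera, on $W=Z^\perp/Z$. It has rank
$$
N+2\dim B/B_0,
$$
and on inputs from $B$ it is given by {\rm(\ref{light})}.
\end{thm}

\begin{proof}
By Lemma~\ref{zeta} the classes descend to $W$, and (U) is inherited. Identify $W$
with a complement of $Z$ in $Z^\perp$, and write its orthogonal in $V$ as
$Z\oplus Z'$ with $Z'$ isotropic. Then $\eta^{-1}=\eta_W^{-1}+\Delta_Z$, where
$\Delta_Z\in(Z\otimes Z')\oplus(Z'\otimes Z)$ is the identity tensor of $Z$ plus
its transpose. Take inputs $v_j$ in $W$, with light components $a_j$.

In (T), each term of $\Delta_Z$ puts an element of $Z$ on one side, and so
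contributes zero by Lemma~\ref{zeta}. In (L), the same lemma shows that $\Delta_Z$
contributes only for $g=1$, and only through the summand in which the
distinguished input is the factor from $Z'$. The contribution is twice the
supertrace of multiplication by $\prod a_j$ on $B_0$, which is
$2\sdim B_0\prod\eps(v_j)$. By the choice of $c$ this is exactly the right hand
side of (\ref{defect}). So (L) holds for $\eta_W^{-1}$.
\end{proof}

\begin{example}
Let $B=H$ and $y_2=y_3=\cdots=0$. Then $W=H$, with metric $\int_Xe^{-2y_1}aa'$.
The degree zero part of the genus zero potential is $\int_Xe^{-2y_1}x^3/3!$. This
is the Frobenius manifold of \cite[Theorem 4.6]{Kock} at the given value of $y_1$.
\end{example}

\section{Minimality}

\begin{para}{Realisations.}\label{realisation}
A \emph{realisation} of $(B,\y)$ is a genus zero CohFT $(V',\eta',\Omega')$ of
finite rank over $K$, together with an even linear map $\iota:B\to V'$, such that
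$$
\Omega'_{0,n}(\iota a_1,\dots,\iota a_n)
-\sum_{\beta>0}q^\beta E_{0,n,\beta}(a_1,\dots,a_n)\ \in\ H^*(\M_{0,n},\C)
$$
for all $n\geq3$ and $a_i\in B$. Only equivariance and (T) are required. The
difference may be any class independent of $q$, so every convention for modified
psi classes in degree zero is allowed. Theorem~\ref{reduce} provides a realisation.

It is important to prescribe the classes and not merely their integrals. Any
function on $B$ whatsoever solves WDVV on $B\oplus B^\vee$ with the hyperbolic
metric.

For the rest of the paper, $V$ is the theory of Theorem~\ref{cohft} with $\mu=0$,
over $K$, and $*$ is the product defined by $\Omega_{0,3}$. Both $B^\vee$ and
$H\theta\oplus B^\vee$ are ideals for this product. The quotient
$$
Q:=\big((H\theta\oplus B^\vee)/B^\vee\big)\otimes K
$$
is a $V$-module of dimension $N$, on which $\eta$ is non-degenerate.
\end{para}

\begin{para}{Uniruled varieties.}\label{uniruled}
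If $X$ is uniruled, there are $\beta\neq0$ and $k\geq0$ with
$$
\langle\,h^{k+1},\,h,\,\pt\,\rangle_{0,\beta}>0 .
$$
This is due to Koll\'ar~\cite{Kollar} and Ruan~\cite{Ruan}; we recall the argument.
Choose $x\in X$ so general that all rational curves through it are free, and let
$\beta$ be the class of one of least degree. The fibre of $\M_{0,1}(X,\beta)$ over
$x$ consists of irreducible free curves, so it is smooth and proper of the expected
dimension $k$. By bend-and-break, the evaluation map of its universal curve is
finite over $X\smallsetminus\{x\}$. Hence $\langle h^{k+1},\pt\rangle_{0,\beta}>0$,
and the divisor equation gives the claim.
\end{para}

\begin{lemma}\label{generate}
The $K$-span of $H*\theta$ is $Q$. If $X$ is uniruled, so is the span of $H^+*Q$.
\end{lemma}

\begin{proof}
At $q=0$ we have $\eta(a*\theta,b\theta)=\int_Xab$, which gives the first
statement. The second says that the matrix $M(\y)$ with entries
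$\Omega_{0,3}(T_i,T_j\theta,T_k\theta)$ has rank $N$. Its rows are indexed by the
pairs $(i,j)$ with $i\neq0$, and its columns by $k$.

The row space of $M(0)$ is the ideal generated by $H^+$ in the small quantum
cohomology of $X$ over $K$. This ideal contains $H^+$, and by \ref{uniruled} it
contains an element with non-zero $T_0$-coordinate. So $M(0)$ has a non-zero
$N\times N$ minor.

Grade $\Lambda$ by $\deg q^\beta=2\int_\beta c_1(X)$. An entry of $M(0)$ is
homogeneous of degree $\deg T_i+\deg T_j+\deg T_k-2\dim X$. In genus zero with two
heavy marks, $\mpsi_0^P$ has degree zero on the fibres of $\pi_0$, so the component
of $\kappa^P$ in $H^0$ is the number $\int_\beta y_0$. Let $\sigma$ be the
automorphism $q^\beta\mapsto\exp(\int_\beta y_0)\,q^\beta$ of $\Lambda$. By the
dimension constraint, each entry of $M(\y)$ is the corresponding entry of
$\sigma M(0)$ plus terms of higher degree. The same is then true of the minors, so
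$M(\y)$ has rank $N$.
\end{proof}

\begin{para}{Words.}
For $\xi\in H_*(\M_{0,n+1},\C)$, define $m_\xi:V^{\otimes n}\to V$ by
$$
\eta(m_\xi(\mathbf v),v)=\int_\xi\Omega_{0,n+1}(\mathbf v,v).
$$
By (T), composing these operations corresponds to gluing the cycles $\xi$. Put
$$
\F:=\bigoplus_{n\geq2}H_*(\M_{0,n+1},\C)\otimes B^{\otimes n},\qquad
\phi(\xi\otimes\mathbf a):=m_\xi(\mathbf a)\in V.
$$
A \emph{word} is a tensor $\xi\otimes a_1\otimes\cdots\otimes a_n$ with $\xi$
homogeneous. Its \emph{weight} is $\sum\ord a_i-\dim_{\mathbb R}\xi$. Let $U_m$ be
the $K$-span of the values of $\phi$ on words of weight at least $m$. These
subspaces of $V$ decrease with $m$, so for large $m$ they all equal one subspace
$U$. If we compose words of large weight using a fixed $\xi$, the result has large
weight. Hence $U$ is closed under all the $m_\xi$, and likewise $B*U\subset U$.

The next lemma says that $U$ is not affected by finitely many conditions
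independent of $q$. This will let us ignore the degree zero terms of a realisation.
\end{para}

\begin{lemma}\label{robust}
The elements of $U$ have no light component. If $\F_0\subset\F$ is a complex
subspace of finite codimension, then $U$ lies in the $K$-span of $\phi(\F_0)$.
\end{lemma}

\begin{proof}
Let $t=\xi\otimes\mathbf a$ be a word of weight at least $m$. The part of $\phi(t)$
with $\beta=0$ is $(\int_\xi1)\prod a_i$, and this is also its light component. It
vanishes for large $m$, because $\ord$ is bounded on $B\smallsetminus\{0\}$. A
class $\beta\neq0$ can contribute only if
$$
2\textstyle\int_\beta c_1(X)\geq m-2\dim X,
$$
since $\st_*$ lowers degrees by $2\dim X+2\int_\beta c_1(X)$. There are finitely
many effective classes of bounded $h$-degree. So the valuations of the coordinates
of $\phi(t)$ tend to infinity with $m$, uniformly in $t$.

Let $\ell:V\to K$ be a $K$-linear form vanishing on $\phi(\F_0)$. Then
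$\ell(\phi(\F))$ is a finite-dimensional complex subspace of $K$. Elements with
distinct valuations are linearly independent over $\C$, so its non-zero elements
have bounded valuation. Hence $\ell$ vanishes on $U_m$ for large $m$.
\end{proof}

\begin{lemma}\label{large}
If $X$ is uniruled, then $U$ maps onto $Q$, and $\dim U\geq N+\dim B/B_0$.
\end{lemma}

\begin{proof}
A product $a_0*a_1*\cdots*a_m$ with $a_0\in H$ and $a_1,\dots,a_m\in H^+$ lies in
$U_m$. By Lemma~\ref{generate}, these products multiplied by $\theta$ span $Q$. So
the image $\overline U$ of $U$ in $Q$ satisfies $\theta*\overline U=Q$, and
$\overline U=Q$ by dimension.

Thus every heavy vector differs from an element of $U$ by a dual vector. Dual
components have no effect on an operation $m_\xi$ none of whose inputs has a light
component. Therefore $U$ contains all the vectors
\begin{equation}\label{vectors}
a'*m_\xi(b_1\theta,\dots,b_n\theta),\qquad a'\in B,\quad b_j\in H,\quad n\geq2 .
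\end{equation}
They have coordinates in $\Lambda$, so it is enough to bound from below the
dimension of their span at $q=0$. This span is a complex subspace of
$H\theta\oplus B^\vee$, which is dual to $B\oplus H\theta$ under $\eta$.

Suppose that, at $q=0$, the vector $a+b\theta$ is orthogonal to all the vectors
(\ref{vectors}). At $q=0$ we have $a'*(a+b\theta)=a'a+a'(0)b\,\theta$, so
$$
\Omega_{0,n+1,0}\big(a'a+a'(0)b\,\theta,\ b_1\theta,\dots,b_n\theta\big)=0 .
$$
Call the first mark $i$, and let $S$ be the set of all $n+1$ marks. By
\ref{key}(iv), this class is the push-forward from $\M_{0,S}\times X$ of
$$
\big(e^{-u}a'a+a'(0)b\big)(\psi_i)\cdot b_1\cdots b_n\cdot\exp\kappa^S .
$$
The $b_j$ are arbitrary and $\exp\kappa^S$ is invertible, so by Poincar\'e duality
on $X$ the first factor vanishes. Now $\psi_i^{n-2}\neq0$ on $\M_{0,n+1}$, and $n$
is arbitrary. We conclude that
$$
e^{-u}a'a+a'(0)b=0\quad\text{in }H[[z]],\qquad\text{for all }a'\in B.
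$$
Hence $a\in B_0$ and $b=-\hat a$. So the annihilator of the span has dimension at
most $\dim B_0$, and the span has dimension at least $N+\dim B-\dim B_0$.
\end{proof}

\begin{thm}\label{minimal}
Let $X$ be uniruled. For every $\y$ and every finite-dimensional $B$, the least
rank of a realisation of $(B,\y)$ is exactly $N+2\dim B/B_0$.
\end{thm}

\begin{proof}
This rank is attained by Theorem~\ref{reduce}. Let $(V',\eta',\Omega',\iota)$ be
any realisation, and define $\phi':\F\to V'$ in the same way as $\phi$. For two
words $t=\xi\otimes\mathbf a$ and $t'=\xi'\otimes\mathbf a'$, axiom (T) gives
\begin{align*}
C(t,t')&:=\eta'(\phi'(t),\phi'(t'))-\eta(\phi(t),\phi(t'))\\
&\phantom{:}=\int_{\xi\times\xi'}\rho^*\big(
\Omega'_{0,n+n'}(\iota\mathbf a,\iota\mathbf a')
-\Omega_{0,n+n'}(\mathbf a,\mathbf a')\big).
\end{align*}
By (\ref{light}) and the definition of a realisation, this is a complex number. The
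bilinear form $C$ has finite rank over $K$, hence also over $\C$. Its kernel $\F_0$
therefore has finite codimension in $\F$.

Put $d=\dim U$. By Lemma~\ref{robust} there are $t_1,\dots,t_d\in\F_0\otimes K$
such that the $\phi(t_i)$ form a basis of $U$. They satisfy
\begin{equation}\label{gram}
\eta'(\phi'(t_i),\phi'(t))=\eta(\phi(t_i),\phi(t))\qquad
\text{for all }t\in\F\otimes K .
\end{equation}
We claim that the $\phi'(t_i)$ are linearly independent. By (\ref{gram}), a
relation among them gives an element $b\theta+p$ of $U$ orthogonal to $\phi(\F)$.
It is then orthogonal to $U$, which maps onto $Q$, so $b=0$. It is also orthogonal
to every $a=a*1\in B$, so $p=0$. Thus the relation is trivial.

Let $U'\subset V'$ be the span of the $\phi'(t_i)$; it has dimension $d$. By
(\ref{gram}), the restriction of $\eta'$ to $U'$ has the same rank as the
restriction of $\eta$ to $U$. The latter is pulled back along the surjection
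$U\to Q$, so this rank is $N$. Therefore
$$
d-N=\dim(U'\cap U'^\perp)\leq\dim U'^\perp=\dim V'-d .
$$
By Lemma~\ref{large}, $\dim V'\geq2d-N\geq N+2\dim B/B_0$.
\end{proof}

\begin{cor}
Let $X$ be uniruled.

{\rm(i)} For $B=H$ the least rank is $N+2\dim J$, where $J=(y_2,y_3,\dots)$. It
equals $N$ if and only if $y_k=0$ for all $k\geq2$, and it equals $3N$ for general
$\y$.

{\rm(ii)} No theory of finite rank realises all the insertions from $H[z]$.
\end{cor}

\begin{proof}
Part (i) follows from \ref{B0}. For (ii), apply the theorem to the algebra $B$
spanned by $H$ and $\pt\cdot z,\dots,\pt\cdot z^m$. The map $a\mapsto\hat a$ embeds
$B_0$ in $H$, so the rank would be at least $N+2m$ for every $m$.
\end{proof}

\begin{remark}
When $B_0=0$, the conclusion of Theorem~\ref{minimal} holds \emph{only} for uniruled
$X$. If $X$ is a point, the zero theory is a realisation. Otherwise suppose $X$ is
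not uniruled, and consider the isotropic vector $v_0=\pt\cdot\theta$. Its orthogonal
is $B\oplus H^+\theta\oplus B^\vee$. For inputs $v_j\in v_0^\perp$ we have
$\Omega_{0,n+1}(v_0,\mathbf v)=0$. Indeed, for $\beta\neq0$ the evaluation map is
not surjective, and for $\beta=0$ a second heavy input is needed, whose product with
$\pt$ is zero. As in the proof of Theorem~\ref{reduce}, axiom (T) descends to
$v_0^\perp/Kv_0$, which is thus a realisation of rank $N+2\dim B-2$.
\end{remark}

\begin{example}
For $\P^2$, let $h$ be the class of a line. The point, tangency and flag conditions
are the insertions $h^2$, $h^2+hz$ and $h^2z$. Together with $H$ they generate the
algebra $B$ with basis $1,h,h^2,hz,h^2z,h^2z^2$. For $\y=0$ we find $B_0=\C h^2$.
So the characteristic numbers of rational plane curves are primary invariants of a
Frobenius manifold of rank $13$, and no smaller rank is possible in the sense of
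\ref{realisation}.
\end{example}

\begin{example}
For $\P^2$, the need for a larger state space is already visible in the numbers. Let
$\y=x_1h+x_2h^2+tz^2$ with $t\neq0$, and write $x=x_2$. On $\M_{0,0}(\P^2,d)$ the
class $\pi_{0*}(\psi_0^2)$ is minus the boundary divisor, by
Grothendieck-Riemann-Roch. Hence $\Gamma=\sum q^de^{dx_1}F_d(x)$, where
$$
F_1=\frac{x^2}{2},\qquad
F_2=\frac{x^5}{5!}-3t\,\frac{x^4}{4!}+\cdots,\qquad
F_3=12\,\frac{x^8}{8!}-42t\,\frac{x^7}{7!}+\cdots .
$$
Here $3$ counts the line pairs through four points, and $42=2\binom72$ counts the
unions of a line and a conic through seven points, with a choice of node. Suppose
the equation of \cite[Theorem 3.2]{Kock} held for some symmetric matrix
$(\gamma^{ef})$ independent of $x_1,x_2$. It reads
\begin{multline*}
\Gamma_{222}=\gamma^{11}(\Gamma_{112}^2-\Gamma_{111}\Gamma_{122})
+\gamma^{12}(\Gamma_{112}\Gamma_{122}-\Gamma_{111}\Gamma_{222})\\
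+\gamma^{22}(\Gamma_{122}^2-\Gamma_{112}\Gamma_{222}).
\end{multline*}
Degree two forces $\gamma^{11}=1$ and $\gamma^{12}=-3t$. Degree three then gives
$$
F_3'''=(8xF_2'-x^2F_2''-8F_2)-3t\big(2xF_2''+4F_2'-\tfrac12x^2F_2'''\big)
+\gamma^{22}(4F_2''-xF_2''').
$$
The coefficient of $x^4/4!$ is $-42t$ on the left and $-36t-18t=-54t$ on the right.
So no deformation of the metric makes that equation valid at level two.
\end{example}

\end{document}
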